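\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\S{\mathscr S}
\def\D{\mathcal D}
\def\less{\lesssim}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\dab}{\frac{da}{a}\frac{db}{b}}

\begin{document}

\title[A Short Proof of the Restricted Calculus]{A Short Proof of the Restricted Calculus for Singular Integral Operators of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the restricted operator calculus of Chaffee, Hart, and Oliveira, by which a weakly bounded singular integral operator $T$ of order $\nu$ with $T^*(x^\alpha)=0$ yields Calder\'on-Zygmund operators $|\nabla|^{-s}T|\nabla|^t$ of order $\nu+t-s$. We test $T$ on two bump functions and integrate over their two radii. One elementary integral gives the kernel estimates, and the Sobolev bounds reduce to a single $L^2$ estimate. The original statement fails for certain parameters. We identify these exactly and prove it for all the others.
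\end{abstract}

\maketitle

\section{Introduction}\label{Sect1}

The purpose of this article is to simplify the proof of the restricted operator calculus of Chaffee, Hart, and Oliveira \cite{CHO}. The calculus concerns the class $SIO_\nu$ of operators with kernels of size $|x-y|^{-n-\nu}$, and the subclass $CZO_\nu$ of those that map $\dot W^{\nu,p}$ into $L^p$. Its main statement is \cite[Theorem 4.3]{CHO}. One is given $\nu\in\R$, integers $L,M$, and an exponent $\gamma$ with
\begin{equation}\label{range1}
L\geq|\nu|,\qquad M\geq\max(L,L-\nu),\qquad L-\nu-\lfloor L-\nu\rfloor<\gamma\leq1,
\end{equation}
together with a weakly bounded $T\in SIO_\nu(M+\gamma)$ such that $T^*(x^\alpha)=0$ for $|\alpha|\leq L$. The conclusion is that $|\nabla|^{-s}T|\nabla|^t$ coincides, modulo polynomials, with a member of $CZO_{\nu+t-s}$ whenever
\begin{equation}\label{range2}
0<s-\nu<\lfloor L-\nu\rfloor+\gamma,\qquad 0<t<\lfloor L-\nu\rfloor+\gamma.
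\end{equation}
A companion result, \cite[Theorem 4.2]{CHO}, bounds the derivatives of the new kernel.

The statement needs two corrections. It fails if $t-s\geq M+\gamma$, which can occur only for $\nu<0$, because the kernel then has too few derivatives. It also fails if $\nu+t-s$ is an integer $\leq-n$, because a logarithm appears, unless $|\nabla|^{-s}$ and $|\nabla|^t$ are both differential operators. Both cases lie outside the range $-n<\nu+t-s<\nu+M+\gamma$ in which the summation lemma \cite[Lemma 4.1]{CHO} applies. We give a counterexample for every excluded choice of parameters and prove the theorem for every other choice, including the orders below $-n$. Our hypotheses are also somewhat weaker than \eqref{range1} and \eqref{range2}.

The argument is shorter in three places. First, the longest step in \cite{CHO} constructs a pointwise kernel for $f\mapsto\psi_k*Tf$ by a telescoping series, and proves derivative and H\"older bounds for it. We dispense with that step, since all our derivatives fall on test functions. Second, we write $|\nabla|^t$ and $|\nabla|^{-s}$ as weighted integrals of the dilates of one compactly supported function. The kernel of the composition is then an integral over two radii, with no auxiliary convolutions to estimate, and a derivative or a H\"older difference merely shifts $s$ or $t$. Third, a factorization reduces boundedness to the case $t=s-\nu$, where Plancherel's theorem and the classical Calder\'on-Zygmund theorem suffice. We use no vector-valued maximal inequality, Littlewood-Paley theory in $L^p$, molecular decomposition, or $T1$ theorem.

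The ingredients have a long history. That cancellation on one side gives bounds on smoothness spaces goes back to Lemari\'e and Meyer \cite{Lem,MC}. Estimates for a singular integral tested on two bumps, proved by a cutoff and a Taylor expansion, come from the theory surrounding the $T1$ theorem \cite{DJ,MC}. Our Theorem \ref{t:bumps} is of this kind. It is a version of \cite[Corollary 3.2]{CHO}, and the plan of summing such an estimate over both scales is also that of \cite{CHO}. The formula for fractional derivatives is a known variant of Calder\'on's reproducing formula; see Rubin \cite{Ru}. Compactly supported continuous wavelets and affine invariance are used in a similar way in \cite{DWW,MS}. Related Sobolev and Triebel-Lizorkin bounds have been proved by mapping atoms to molecules \cite{FTW,Tor,BHYY} and by wavelet representation \cite{DWW}, but we know of no proof of the calculus itself other than the original one.

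Section \ref{Sect2} fixes the definitions. The proof occupies Sections \ref{Sect3} and \ref{Sect4}. Section \ref{Sect5} contains the counterexamples and is not used in the proof.

\section{Definitions and Standard Facts}\label{Sect2}

Write $\S$ for the Schwartz class on $\R^n$ and $\D=C_0^\infty(\R^n)$. A subscript $P$ indicates that the moments of order at most $P$ vanish, and $\S_\infty=\bigcap_P\S_P$. All pairings are bilinear. We set $\phi_a(u)=a^{-n}\phi(u/a)$ and $\phi_a^y(u)=\phi_a(u-y)$. The operator $|\nabla|^\tau$ has symbol $|\xi|^\tau$, and $\dot W^{\tau,p}$ is the completion of $\S_\infty$ in the norm $\|\,|\nabla|^\tau f\|_{p}$. The next three definitions are those of \cite{CHO}.

\begin{definition}
Let $\nu\in\R$ and $m=M+\gamma$, where $M\in\N_0$ and $0<\gamma\leq1$. Suppose that, for some $P$, the operators $T,T^*:\S_P\to\S'$ have kernels in $\S'(\R^{2n})$ and satisfy $\pair{Tf}{g}=\pair{T^*g}{f}$ on $\S_P\times\S_P$. We write $T\in SIO_\nu(m)$ if, on pairs in $\D_P\times\D$ with disjoint supports, $T$ and $T^*$ are given by integration against $K(x,y)$ and $K(y,x)$ respectively, where
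\begin{align}
|D_x^\alpha D_y^\beta K(x,y)|&\less|x-y|^{-n-\nu-|\alpha|-|\beta|},&&|\alpha|+|\beta|\leq M,\label{size}\\
|\Delta_hD_x^\alpha D_y^\beta K(x,y)|&\less|h|^\gamma|x-y|^{-n-\nu-m},&&|\alpha|+|\beta|=M.\label{holder}
\end{align}
Here $|h|<|x-y|/2$, and $\Delta_h$ is the difference with step $h$ in either variable. The union of these classes over $m$ is $SIO_\nu$. We write $T\in CZO_\nu$ if moreover $T$ extends boundedly from $\dot W^{\nu,p}$ to $L^p$ for all $1<p<\infty$.
\end{definition}

The integer $P$ may always be increased, and we take it as large as needed.

\begin{definition}
The operator $T$ has the weak boundedness property $WBP_\nu$ if, for some $N$,
\begin{equation}\label{wbp}
|\pair{Tf}{g}|+|\pair{T^*f}{g}|\less r^{n-\nu}
\end{equation}
whenever $f\in\D_P$ and $g\in\D$ are supported in a common ball of radius $r$ and $|D^\alpha f|,|D^\alpha g|\leq r^{-|\alpha|}$ for $|\alpha|\leq N$.
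\end{definition}

Let $J^d[F]$ be the Taylor polynomial of $F$ of degree $d$ at the origin. If $\phi\in\D_P$ is supported in $B(0,1)$, then for $|u|>2$ estimate \eqref{holder} gives
\begin{equation}\label{decay}
T\phi(u)=\int\big(K(u,v)-J^M[K(u,\cdot)](v)\big)\phi(v)\,dv=O(|u|^{-n-\nu-m}),
\end{equation}
and likewise for $T^*\phi$. The same decay at infinity holds for every $\phi\in\D_P$. Hence $T\phi$ and $T^*\phi$ can be paired with any smooth function that is $O(1+|u|^L)$, provided $0\leq L<\nu+m$.

\begin{definition}
For $|\alpha|<\nu+m$, the condition $T^*(x^\alpha)=0$ means that $\pair{T\phi}{x^\alpha}=0$ for all $\phi\in\D_P$.
\end{definition}

In \cite{CHO} this pairing is written as a limit over expanding cutoffs, which is the same thing by dominated convergence. We say that $S$ \emph{realizes} $|\nabla|^{-s}T|\nabla|^t$ if
\[
\pair{Sf}{g}=\pair{T|\nabla|^tf}{|\nabla|^{-s}g}\qquad\text{for all }f,g\in\S_\infty.
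\]
Equivalently, $|\nabla|^{-s}T|\nabla|^tf-Sf$ is a polynomial for each $f\in\S_\infty$.

We use three standard facts. The first is Taylor's theorem in the following form. Put $\omega_d(r)=\min(r^d,r^{d+1})$. If $|D^\beta F|\leq Ac^{-|\beta|}$ on $\R^n$ for $|\beta|\leq d+1$, then $G=F-J^d[F]$ satisfies
\begin{equation}\label{taylor}
|G(z)|\less A\,\omega_d\Big(\frac{|z|}{c}\Big),\qquad
|\nabla G(z)|\less\frac Ac\Big(\frac{|z|}{c}\Big)^d\leq A\,\omega_d\Big(\frac{|z|}{c}\Big)\Big(\frac1c+\frac1{|z|}\Big).
\end{equation}

The second is that an identity between continuous bilinear forms, or a bound from $\dot W^{\tau,p}$ to $L^p$, passes from $\S_\infty$ to $\S_{P'}$ once $P'$ is large. Indeed, let $\widehat\zeta\in\D$ equal $1$ near the origin, and let $f\in\S_{P'}$. Then $f-\zeta_R*f\in\S_\infty$, and the derivatives of order $j$ of $\widehat\zeta(R\xi)\widehat f(\xi)$ are $O(R^{j-P'-1})$. So, as $R\to\infty$, $\zeta_R*f$ tends to zero in any Schwartz seminorm fixed in advance, as well as in $\dot W^{\tau,p}$.

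The third is the Calder\'on-Zygmund theorem \cite[Chapter 7]{MC}. Suppose that an operator is bounded on $L^2$ and is given, on pairs in $\D\times\D$ with disjoint supports, by a kernel satisfying \eqref{size} and \eqref{holder} with $\nu=M=0$. Then it is bounded on $L^p$ for $1<p<\infty$.

\section{An Estimate for Pairs of Bump Functions}\label{Sect3}

In this section and the next we assume that
\begin{equation}\label{H}
\begin{gathered}
T\in SIO_\nu(m)\text{ satisfies }WBP_\nu,\\
T^*(x^\alpha)=0\text{ for }|\alpha|\leq L,\text{ where $L\in\N_0$ and }L<\nu+m,
\end{gathered}\tag{H}
\end{equation}
and we put
\[
\kappa=\min(L+1-\nu,\,m).
\]
Note that $\nu+m>0$. If $L\leq M+\nu$, as in \cite[Theorems 4.2 and 4.3]{CHO}, then $L<\nu+m$ and $\kappa\geq\lfloor L-\nu\rfloor+\gamma$. For two radii $a,b>0$ we always write $\rho=\max(a,b)$.

\begin{theorem}\label{t:bumps}
Assume \eqref{H}. Let $k<\kappa$, and let $\phi,\widetilde\phi\in\D_P$ be supported in $B(0,1)$. Then $|\pair{T\phi_a^y}{\widetilde\phi_b^x}|\less W_{a,b}(x-y)$ for all $a,b>0$ and $x,y\in\R^n$, where
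\[
W_{a,b}(z)=b^{-\nu}\Big(\frac a\rho\Big)^k\rho^{-n}\Big(1+\frac{|z|}{\rho}\Big)^{-n-\nu-m}.
\]
\end{theorem}

\begin{proof}
Increasing $k$ strengthens the claim, so we may suppose that $L\leq\nu+k<L+1$ and $k<m$. If $Af(u)=f((u-u_0)/r)$, then $r^\nu A^{-1}TA$ satisfies \eqref{H} with the same constants in \eqref{size}--\eqref{wbp}. Both sides of the claim scale with degree $-n-\nu$ under this change. We may therefore suppose that $\min(a,b)=1$ and that the narrower bump is centered at the origin.

Let $\Lambda=T\phi$ if $a=1$ and $\Lambda=T^*\widetilde\phi$ otherwise, and let $g$ be the remaining bump, so that $|D^\beta g|\less\rho^{-n-|\beta|}$. We must estimate $\pair{\Lambda}{g}$. Note that $W_{a,b}(0)$ equals $\rho^{-n-\nu-k}$ if $a=1$ and $\rho^{-n}$ otherwise.

Choose $\chi\in\D$ supported in $B(0,4)$ and equal to $1$ on $B(0,3)$. For smooth $G=O(1+|u|^L)$, use \eqref{wbp} on $\chi G$ and \eqref{decay} on $(1-\chi)G$ to get
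\begin{equation}\label{test}
|\pair{\Lambda}{G}|\less\|G\|_{C^N(B(0,4))}+\int_{|u|>3}\frac{|G(u)|}{|u|^{n+\nu+m}}\,du.
\end{equation}

If $|x-y|\geq8\rho$, then $g$ vanishes on $B(0,4)$ and $|u|\approx|x-y|$ on its support. So \eqref{test} gives $|\pair{\Lambda}{g}|\less|x-y|^{-n-\nu-m}$. This suffices because $k<m$ and $\nu+m>0$.

If $|x-y|<8\rho$ and $a>1$, then \eqref{test} gives $|\pair{\Lambda}{g}|\less\rho^{-n}$, as required.

If $|x-y|<8\rho$ and $a=1$, the moment conditions allow us to replace $g$ by $G=g-J^L[g]$. By Taylor's theorem,
\[
\|G\|_{C^N(B(0,4))}\less\rho^{-n-L-1},\qquad |G(u)|\less\rho^{-n}\omega_L(|u|/\rho)\leq\rho^{-n-\nu-k}|u|^{\nu+k}.
\]
Since $k<m$, \eqref{test} gives $|\pair{\Lambda}{g}|\less\rho^{-n-\nu-k}$.
\end{proof}

\section{The Restricted Operator Calculus}\label{Sect4}

Fix $s,t\in\R$ and put $\mu=\nu+t-s$. Take a nonzero real radial $\varphi\in\D$ supported in $B(0,1/2)$ and an integer $\ell>P+|s|+|t|+|\nu|$. Set
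\[
\phi=\Delta^\ell\varphi,\qquad\psi=\phi*\phi,\qquad Q_af=\psi_a*f.
\]
For $f\in\S$ we have $Q_af\in\S_P$, and $Q_af=a^{4\ell}(\varphi*\varphi)_a*\Delta^{2\ell}f$ is $O(a^{4\ell})$ in $\S$ as $a\to0$. If $f\in\S_\infty$, then $Q_af$ also decays in $\S$ faster than any power of $a$ as $a\to\infty$, because $\widehat f$ vanishes to infinite order at the origin. Since $\widehat\psi$ is radial and nonnegative, a change of variables gives
\[
\int_0^\infty a^{-\tau}\widehat\psi(a\xi)\frac{da}{a}=c_\tau|\xi|^\tau,\qquad 0<c_\tau<\infty,
\]
for $\tau<4\ell$ and $\xi\neq0$. Therefore
\begin{equation}\label{calderon}
|\nabla|^\tau f=\frac1{c_\tau}\int_0^\infty a^{-\tau}Q_af\,\frac{da}{a},\qquad f\in\S_\infty,
\end{equation}
with absolute convergence in $\S$. It follows that any operator $T_{s,t}$ satisfying
\begin{equation}\label{form}
\pair{T_{s,t}f}{g}=\iint\pair{TQ_af}{Q_bg}\,d\sigma,\qquad d\sigma=\frac{a^{-t}b^s}{c_tc_{-s}}\dab,
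\end{equation}
for $f,g\in\S_\infty$ realizes $|\nabla|^{-s}T|\nabla|^t$.

Since $Q_af=\int f(y)\psi_a^y\,dy$ in $\S$, the form $\pair{TQ_af}{Q_bg}$ has the smooth kernel $\lambda_{a,b}(x,y)=\pair{T\psi_a^y}{\psi_b^x}$. Theorem \ref{t:bumps}, applied to the derivatives of $\psi$, shows that
\begin{equation}\label{lambda}
|D_x^\alpha D_y^\beta\lambda_{a,b}(x,y)|\less a^{-|\beta|}b^{-|\alpha|}W_{a,b}(x-y)
\end{equation}
for all $\alpha,\beta$ and all $k<\kappa$. We will integrate this bound for $(s,t)$ in the open set
\[
\Omega=\{(s,t):\ s>\nu,\ \ t<\kappa,\ \ -n<\nu+t-s<\nu+m\}.
\]

\begin{lemma}\label{l:integral}
If $(s,t)\in\Omega$, $t<k<\kappa$, and $z\neq0$, then
\[
\iint a^{-t}b^sW_{a,b}(z)\dab\less|z|^{-n-\mu},\qquad\iint_{\rho>1}a^{-t}b^sW_{a,b}(0)\dab<\infty.
\]
\end{lemma}

\begin{proof}
The integrand is $(b/\rho)^{s-\nu}(a/\rho)^{k-t}\rho^{-n-\mu}(1+|z|/\rho)^{-n-\nu-m}$. Integrating in the smaller of $a$ and $b$ leaves
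\[
\Big(\frac1{s-\nu}+\frac1{k-t}\Big)\int\rho^{-n-\mu}\Big(1+\frac{|z|}\rho\Big)^{-n-\nu-m}\frac{d\rho}\rho.
\]
Both claims follow from $0<n+\mu<n+\nu+m$.
\end{proof}

\begin{theorem}\label{t:kernel}
Assume \eqref{H} and let $(s,t)\in\Omega$. Then \eqref{form} converges absolutely for all $f,g\in\S$ and defines an operator $T_{s,t}\in SIO_\mu$ that realizes $|\nabla|^{-s}T|\nabla|^t$. Its kernel satisfies
\[
|D_x^\alpha D_y^\beta K_{s,t}(x,y)|\less|x-y|^{-n-\mu-|\alpha|-|\beta|}
\]
whenever
\begin{equation}\label{orders}
|\alpha|<s-\nu,\qquad|\beta|<\kappa-t,\qquad|\alpha|+|\beta|<m+s-t.
\end{equation}
Let $0<\delta\leq1$ and $|h|<|x-y|/2$. The estimate
\[
|\Delta_hD_x^\alpha D_y^\beta K_{s,t}(x,y)|\less|h|^\delta|x-y|^{-n-\mu-|\alpha|-|\beta|-\delta}
\]
holds for differences in $x$ if \eqref{orders} holds with $|\alpha|+\delta$ in place of $|\alpha|$, and for differences in $y$ if it holds with $|\beta|+\delta$ in place of $|\beta|$.
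\end{theorem}

\begin{proof}
For $\rho\leq1$, the continuity of $T$ bounds $|\pair{TQ_af}{Q_bg}|$ by $(ab)^{4\ell}$ times a product of Schwartz seminorms of $f$ and $g$. For $\rho>1$, \eqref{lambda} bounds it by a multiple of $W_{a,b}(0)\|f\|_1\|g\|_1$. Both bounds are $\sigma$-integrable, the second by Lemma \ref{l:integral}. So \eqref{form} is a continuous bilinear form on $\S\times\S$, which defines $T_{s,t}$ and its transpose. By Lemma \ref{l:integral} and Fubini's theorem, this form is given on disjointly supported $f,g\in\D$ by the kernel
\[
K_{s,t}(x,y)=\iint\lambda_{a,b}(x,y)\,d\sigma.
\]

Condition \eqref{orders} says that $(s-|\alpha|,t+|\beta|)\in\Omega$. Take $k$ close to $\kappa$ and apply Lemma \ref{l:integral} at this point. In view of \eqref{lambda}, this both justifies differentiating under the integral and gives the derivative estimate.

By \eqref{lambda} and the mean value theorem, a difference in $x$ multiplies the bound in \eqref{lambda} by $\min(1,|h|/b)\leq|h|^\delta b^{-\delta}$. Similarly, a difference in $y$ multiplies it by $|h|^\delta a^{-\delta}$. Thus the H\"older estimates are Lemma \ref{l:integral} at the points $(s-|\alpha|-\delta,t+|\beta|)$ and $(s-|\alpha|,t+|\beta|+\delta)$. Taking $\alpha=\beta=0$ and $\delta$ small shows that $T_{s,t}\in SIO_\mu$.
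\end{proof}

We now prove the main theorem.

\begin{theorem}\label{t:calculus}
Assume \eqref{H}. Let $\nu<s<\nu+\kappa$, $t<\kappa$, and $t-s<m$, and suppose that $\mu=\nu+t-s$ is not an integer $\leq-n$. Then there is $T_{s,t}\in CZO_\mu$ such that $|\nabla|^{-s}T|\nabla|^tf-T_{s,t}f$ is a polynomial for every $f\in\S_\infty$.
\end{theorem}

\begin{proof}
Fix $k$ with $s-\nu<k<\kappa$.

\emph{Order zero.} The point $(s,s-\nu)$ lies in $\Omega$, so Theorem \ref{t:kernel} provides $Z=T_{s,s-\nu}\in SIO_0$. Let $f,g\in\S$. Write $Q_af=\int(\phi_a*f)(y)\phi_a^y\,dy$, and similarly for $Q_bg$. Theorem \ref{t:bumps} and Young's inequality give
\[
|\pair{TQ_af}{Q_bg}|\less b^{-\nu}(a/\rho)^k\|\phi_a*f\|_2\|\phi_b*g\|_2.
\]
By Plancherel's theorem, $\int_0^\infty\|\phi_a*f\|_2^2\frac{da}a=c_0\|f\|_2^2$. Substituting $b=ra$ in \eqref{form} and applying the Cauchy-Schwarz inequality in $a$, we obtain
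\[
|\pair{Zf}{g}|\less\|f\|_2\|g\|_2\int_0^\infty\frac{r^{s-\nu}}{\max(1,r)^k}\frac{dr}r\less\|f\|_2\|g\|_2.
\]
By the Calder\'on-Zygmund theorem, $Z$ is bounded on $L^p$ for $1<p<\infty$.

\emph{Orders $\mu>-n$.} Take $T_{s,t}$ from Theorem \ref{t:kernel}. For $f\in\S_\infty$ and $g\in\S$, integrate \eqref{form} first in $a$, both for $T_{s,t}$ and for $Z$. By \eqref{calderon},
\begin{equation}\label{factor}
\pair{T_{s,t}f}{g}=\frac1{c_{-s}}\int_0^\infty b^s\pair{T|\nabla|^tf}{Q_bg}\frac{db}b=\pair{Z|\nabla|^\mu f}{g}.
\end{equation}
Hence $\|T_{s,t}f\|_p\less\|\,|\nabla|^\mu f\|_p$, and $T_{s,t}\in CZO_\mu$.

\emph{Orders $\mu<-n$.} Here the kernel must vanish on the diagonal, so we subtract a Taylor polynomial. Put $\theta=-n-\mu$ and $d=\lfloor\theta\rfloor$, so that $d<\theta<d+1$. Define
\[
G_{a,b}(x,z)=\lambda_{a,b}(x,x+z)-J^d[\lambda_{a,b}(x,x+\cdot)](z),\qquad E=W_{a,b}(0)\,\omega_d(|z|/a).
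\]
By \eqref{lambda} and \eqref{taylor},
\begin{equation}\label{remainder}
|G_{a,b}|\less E,\qquad|\nabla_{x,z}G_{a,b}|\less E\,(a^{-1}+b^{-1}+|z|^{-1}).
\end{equation}
Set $z=y-x$. It follows that moving $x$ or $y$ by $h$, with $|h|<|z|/2$, changes $G_{a,b}$ by at most a multiple of $E|h|^\delta(a^{-\delta}+b^{-\delta}+|z|^{-\delta})$, for $0<\delta\leq1$. The substitution $b=ra$ gives
\[
\iint a^{-t}b^sE\,\dab=\int_0^\infty\frac{r^{s-\nu}}{\max(1,r)^{n+k}}\frac{dr}r\int_0^\infty a^\theta\omega_d\Big(\frac{|z|}a\Big)\frac{da}a\less|z|^\theta.
\]
For small $\delta$ the same computation applies at $(s-\delta,t)$ and at $(s,t+\delta)$, with $\theta-\delta$ in place of $\theta$. Thus $K_{s,t}(x,y)=\iint G_{a,b}(x,y-x)\,d\sigma$ satisfies the size and $\delta$-H\"older estimates of order $\mu$. Being $O(|x-y|^\theta)$, it defines an ordinary integral operator $T_{s,t}\in SIO_\mu$.

The subtracted terms are polynomials in $y$. So, by Fubini's theorem, \eqref{form} holds with absolute convergence for $f\in\S_\infty$ and $g\in\S$. Hence $T_{s,t}$ realizes $|\nabla|^{-s}T|\nabla|^t$, and \eqref{factor} again shows that $T_{s,t}\in CZO_\mu$.
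\end{proof}

\begin{remark}\label{r:local}
The restriction on $\mu$ in Theorem \ref{t:calculus} can be dropped if $-s,t\in2\N_0$. In that case $t-s\leq M$, and differentiating $K$ shows that $S=(-\Delta)^{-s/2}T(-\Delta)^{t/2}$ belongs to $SIO_\mu(m+s-t)$. Both $S$ and $Z|\nabla|^\mu$ realize $|\nabla|^{-s}T|\nabla|^t$, so $Sf-Z|\nabla|^\mu f$ is a polynomial for $f\in\S_{P'}$ and $P'$ large. For $f\in\D_{P'}$ this polynomial is zero, since $Sf$ tends to zero at infinity by \eqref{decay} and $Z|\nabla|^\mu f\in L^2$. As $\D_{P'}$ is dense in $\S_{P'}$, we get $S=Z|\nabla|^\mu$ on $\S_{P'}$. Hence $S\in CZO_\mu$.
\end{remark}

\begin{remark}\label{r:compare}
Theorem \ref{t:kernel} gives the kernel estimates of \cite[Theorem 4.2]{CHO} throughout the range where the proof there applies. That proof uses strict inequalities for $\alpha$, $\beta$ and the H\"older exponent. Its summation lemma requires $\mu>-n$, and requires $M+\gamma$ where the printed conditions have $n+M+\gamma$. For $\mu<-n$ we claim no derivative estimates, and they can fail; see Remark \ref{r:fail}.

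For nonintegral $\mu<-n$ and $t<\kappa$, a realization in $SIO_\mu$ exists even when $s\geq\nu+\kappa$. In the last step above, expand in $x$ about $y$ whenever $a<b$. Then \eqref{remainder} holds with $\omega_d(|z|/\rho)$ in the definition of $E$. Take $t<k<\kappa$ and integrate first in the smaller radius, as in Lemma \ref{l:integral}. The subtracted terms vanish when tested on $f,g\in\S_\infty$.
\end{remark}

\section{Necessity of the Restrictions}\label{Sect5}

Theorem \ref{t:calculus} and Remark \ref{r:local} prove \cite[Theorem 4.3]{CHO} outside the two cases below. We now show that it is false in both.

\begin{theorem}\label{t:sharp}
Let the parameters satisfy \eqref{range1} and \eqref{range2}, and put $m=M+\gamma$ and $\mu=\nu+t-s$.
\begin{enumerate}
\item If $t-s\geq m$, there is a $T$ satisfying \eqref{H} such that $|\nabla|^{-s}T|\nabla|^t$ has no realization in $SIO_\mu$.
\item If $\mu=-n-d$ with $d\in\N_0$, and $-s,t$ are not both in $2\N_0$, there is a $T$ satisfying \eqref{H} such that $|\nabla|^{-s}T|\nabla|^t$ has no realization in $CZO_\mu$.
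\end{enumerate}
\end{theorem}

For example, (1) occurs for $(\nu,L,M,\gamma,s,t)=(-1,1,2,1,-\frac12,\frac{11}4)$, and (2) occurs for $(0,n,n,1,n+\frac12,\frac12)$.

\begin{proof}
(1) Take $\psi$ as in Section \ref{Sect4} and a point $v$ with $|v|=4$. Let $Tf=H*f$, where
\[
H(x)=\sum_{j\geq1}j^{-2}2^{-jm}\psi(2^j(x-v)).
\]
The function $H$ is of class $C^{M,\gamma}$ and is supported in $B(v,1)$, so $T\in SIO_\nu(m)$. The left side of \eqref{wbp} vanishes for $r\leq1$. For $r\geq1$ it is $O(r^{n-4\ell})$ by the vanishing moments of $H$. Also $T$ preserves $\D_P$. Thus \eqref{H} holds.

Suppose that $S\in SIO_\mu$ is a realization. For large $P'$ and $f,g\in\S_{P'}$,
\[
\pair{Sf}{g}=(2\pi)^{-n}\int|\xi|^{t-s}\widehat H(\xi)\widehat f(\xi)\widehat g(-\xi)\,d\xi.
\]
Take $f=\Psi_a$ and $g=\Psi_a^v$, where $\Psi=\Delta^{P'}\psi$ and $a=2^{-j}$. Every term of $H$ contributes a nonnegative amount, and the $j$th term gives $\pair{Sf}{g}\gtrsim j^{-2}2^{j(t-s-m)}\geq j^{-2}$. But $\int f=0$ and the kernel of $S$ is H\"older continuous near $(v,0)$. So $\pair{Sf}{g}=O(2^{-j\delta})$ for some $\delta>0$, a contradiction.

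(2) For large $P$ we choose $\phi,\widetilde\phi\in\D_P$ with disjoint supports such that $U=|\nabla|^{-s}\phi$ and $V=|\nabla|^t\widetilde\phi$ satisfy $U(0)\neq0$ and $\partial_1^dV(0)\neq0$. This is possible for the following reason. By dilation, each condition can be met by a function supported arbitrarily near the origin. One of the symbols $|\xi|^{-s}$ and $\xi_1^d|\xi|^t$ is not a polynomial, so its convolution kernel is not a polynomial on $\R^n\setminus\{0\}$. The corresponding condition can therefore be met by a member of $\D_P$ that vanishes near the origin. Define
\begin{equation}\label{example}
Tf=\sum_{j\geq0}2^{j(n+\nu)}\pair{f}{\widetilde\phi(2^j\cdot)}\,\phi(2^j\cdot).
\end{equation}
The kernel of the $j$th term is supported where $|x-y|\approx2^{-j}$, which gives \eqref{size} and \eqref{holder}. Its contribution to \eqref{wbp} is at most a multiple of $r^{n-\nu}\min(2^jr,(2^jr)^{-1})$, by the moments of $f$ when $2^jr\leq1$ and by those of $\phi,\widetilde\phi$ otherwise. The latter moments also make the series for $Tf$ and $T^*f$ converge in $L^1$ for $f\in\S$, with supports in a fixed ball. Thus \eqref{H} holds.

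One realization of $|\nabla|^{-s}T|\nabla|^t$ is
\[
S_0f=\sum_{j\geq0}2^{-jd}\pair{f}{V(2^j\cdot)}\,U(2^j\cdot),
\]
and this series converges uniformly and in $L^2$ for $f\in L^2$. Suppose that $S\in CZO_\mu$ is another. For $f\in\S_\infty$, the polynomial $Sf-S_0f$ lies in $L^2$ and so vanishes. Hence $S=S_0$ on $\D_{P'}$ for some $P'\geq d$. The size estimate for $S$ then gives $|S_0f(0)|\less\int|y|^d|f(y)|\,dy$ for all $f\in\D_{P'}$ that vanish near the origin.

Choose $F\in\D$ vanishing near the origin whose moments of order at most $P'$ are all zero, except that $\int y_1^dF=1$. Then $f=2^{i(n+d)}F(2^i\cdot)-F$ belongs to $\D_{P'}$, and $\int|y|^d|f|$ is bounded uniformly in $i\in\N$. However,
\[
S_0f(0)=U(0)\sum_{j=1}^i2^{jd}\pair{F}{V(2^{-j}\cdot)}
\]
is unbounded in $i$, because the summands tend to $\partial_1^dV(0)/d!\neq0$.
\end{proof}

\begin{remark}\label{r:fail}
The kernel estimates of \cite[Theorem 4.2]{CHO} can fail for $\mu\leq-n$ even if no boundedness is required. Let $\nu=0$, $t=1$ and $s=n+1+\theta$, where $0\leq\theta<1$. Take a nonzero real $U\in\S_\infty$, and use \eqref{example} with $\phi=|\nabla|^sU$ and $\widetilde\phi=|\nabla|^{-t}U$. Then \eqref{H} holds for all $L=M$, with rapid decay replacing the support conditions. The composition has the kernel $K_0(x,y)=\sum_{j\geq0}2^{-j\theta}U(2^jx)U(2^jy)$, which is smooth away from $(0,0)$.

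Let $K$ be the kernel of a realization in $SIO_\mu$. Testing on finite differences of approximate identities gives, for $P'$ large and small $x\neq y$,
\[
\sum_{i,j=0}^{P'}(-1)^{i+j}\binom{P'}{i}\binom{P'}{j}(K-K_0)(x+ie_1,y-je_1)=0.
\]
Only the term $i=j=0$ is near the diagonal. If $\theta=0$, it follows that $K_0$ is bounded near the origin, which is false when $U(0)\neq0$. If $\theta>0$ and $K$ obeys the first derivative estimates, it follows that $K_0(x,x)$ is Lipschitz near the origin. This is false when $U(0)=0$, since then $K_0(0,0)=0$ while $K_0(2^{-j}x,2^{-j}x)\geq2^{-j\theta}U(x)^2$.
\end{remark}

\end{document}
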